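# Gendo-symmetric biserial algebras of arbitrary representation type and their derived equivalence classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan and Marczinzik classified the representation-finite gendo-symmetric biserial algebras and determined their almost ν-stable derived equivalence classes. We remove the finiteness hypothesis and describe all gendo-symmetric biserial algebras. We then classify the special biserial ones (which, outside characteristic 2, are all of them) both up to almost ν-stable derived equivalence and up to arbitrary derived equivalence. The main step strengthens the Opper–Zvonareva classification of Brauer graph algebras: we construct derived equivalences with prescribed action on hook modules.

## 1. Introduction

The field $K$ is algebraically closed. The algebras we classify are finite-dimensional, basic, connected and not simple. Modules are right modules, paths are read from left to right, and functors are $K$-linear. We write $\operatorname{per}A=K^b(\operatorname{proj}A)$.

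An algebra is *gendo-symmetric* if it is the endomorphism algebra of a generator over a symmetric algebra. It is *biserial* if the radical of each indecomposable projective left or right module is a sum of two uniserial modules with simple or zero intersection.

### Previous results

Chan and Marczinzik [CM] proved that the representation-finite gendo-symmetric biserial algebras are the algebras $\operatorname{End}_B(B\oplus M)$, where $B$ is a Brauer tree algebra and $M$ is a sum of pairwise stably orthogonal hook modules. They classified these up to almost ν-stable derived equivalence, and showed by example that derived equivalence is coarser. The later paper [ACH] studies finite representation type when there is one non-injective indecomposable projective. Demonet [De] constructed derived equivalences between related algebras by flips.

More is known for symmetric algebras. Symmetric special biserial algebras are Brauer graph algebras [Ro, Sch], and weakly symmetric biserial algebras are studied in [BS]. Brauer graph algebras are closed under derived equivalence [AZ2]. Opper and Zvonareva [OZ] classified them up to derived equivalence. Li, Chen, Liu and Xing [LCLX] showed that stable equivalence of Morita type gives the same classes.

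I know of no earlier classification of non-symmetric gendo-symmetric biserial algebras of infinite type. Even in finite type, I know of none up to arbitrary derived equivalence.

### Notation

A *Brauer graph* $\Gamma$ has a finite set $H$ of half-edges, a fixed-point-free involution $h\mapsto\bar h$ and a permutation $\sigma$, which together act transitively. Its edges are the pairs $[h]=\{h,\bar h\}$. Its vertices are the $\sigma$-orbits $v(h)$, and each vertex $v$ has a multiplicity $m_v\ge1$. Put $\varphi h=\overline{\sigma h}$. The $\varphi$-orbits $F$ are the *faces*, and $|F|$ is the *perimeter* of $F$.

Take the quiver with arrows $\alpha_h:[h]\to[\sigma h]$. Let $s_h=\alpha_h\alpha_{\sigma h}\cdots$ be the path going $m_{v(h)}$ times around $v(h)$. Given $b:H\to K$ with $b_h=0$ whenever $\varphi h\ne h$, define $B(\Gamma,b)$ by the relations
$$\alpha_h\alpha_{\varphi h}=b_hs_h,\qquad s_h=s_{\bar h},\qquad s_h\alpha_k=0\qquad(h,k\in H).$$
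The Brauer graph algebra is $B(\Gamma)=B(\Gamma,0)$.

The *hook modules* over $B=B(\Gamma,b)$ are $M_h=\alpha_hB$. Put $M_W=\bigoplus_{w\in W}M_w$. Call $W\subseteq H$ *admissible* if $W\neq\emptyset$ and $W\cap\varphi W=\emptyset$. For admissible $W$ set
$$A(\Gamma,W,b)=\operatorname{End}_B(B\oplus M_W),\qquad A(\Gamma,W)=A(\Gamma,W,0).$$

### New results

**Theorem A.** A non-symmetric algebra is gendo-symmetric and biserial if and only if it is isomorphic to some $A(\Gamma,W,b)$. One can take $b=0$ if and only if the algebra is special biserial. This is always the case when $\operatorname{char}K\ne2$.

**Theorem B.** The algebras $A(\Gamma,W)$ and $A(\Gamma',W')$ are derived equivalent if and only if

1. $\Gamma$ and $\Gamma'$ have the same multiset of vertex multiplicities;
2. both or neither are bipartite;
3. the multisets of pairs $(|F|,|F\cap W|)$ and $(|F'|,|F'\cap W'|)$, taken over all faces, agree.

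Suppose (1) and (2) hold. A *matching* is a bijection $\theta:H\to H'$ with $\theta\varphi=\varphi'\theta$. In the bipartite case we also require that $v(h)$ and $v(\theta h)$ have the same colour for all $h$, for some proper 2-colourings of the two graphs. Saying that a matching exists includes (1) and (2).

**Theorem C.** The algebras $A(\Gamma,W)$ and $A(\Gamma',W')$ are almost ν-stable derived equivalent if and only if there is a matching with $\theta W=W'$. Every algebra almost ν-stable derived equivalent to $A(\Gamma,W)$ is again of this form.

Both classifications rest on the following theorem. Without its assertion about hooks, it is the sufficiency part of the theorem of [OZ]. Our proof does not use that theorem.

**Theorem D.** For every matching $\theta$ there is a derived equivalence from $B(\Gamma)$ to $B(\Gamma')$ whose induced stable equivalence sends $M_h$ to $M_{\theta h}$ for all $h\in H$.

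Theorem B also gives new information about the algebras of [CM].

**Corollary E.** For a Brauer tree $\Gamma$, the number of edges, the exceptional multiplicity and $|W|$ are complete derived invariants of $A(\Gamma,W)$. Every such algebra is derived equivalent to a gendo-symmetric Nakayama algebra.

*Proof.* A tree with $n$ edges is bipartite and has a single face, of perimeter $2n$. So Theorem B gives the first claim. As $|W|\le n$, we can choose a star with exceptional centre and $|W|$ half-edges at the centre. By Proposition 3.1 below, this gives a Nakayama algebra. ∎

We also show that every gendo-symmetric biserial algebra is Iwanaga–Gorenstein (Proposition 6.2). Theorems B and C do not cover the non-special algebras in characteristic 2.

### Quoted results

We use Rickard's results [Ri] on tilting complexes, on the derived invariance of symmetric algebras, and on the equivalence $D^b(\operatorname{mod}B)/\operatorname{per}B\simeq\underline{\operatorname{mod}}\,B$ for self-injective $B$. We also use Keller's dg Morita theory [Ke].

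Following [HX1], a derived equivalence $\Phi$ from $A$ to $A'$ is *almost ν-stable* if the radical complexes $\Phi^{-1}A'$ and $\Phi A$ lie in degrees $\le0$ and $\ge0$ respectively and, for each of them, the additive closure of the terms of non-zero degree is stable under the Nakayama functor $\nu$. Those terms are then projective-injective.

* **(Q1)** [AZ1], [AZ2, §§2–3]. A symmetric bound quiver algebra with radical $J$ is *stably biserial* if at most two arrows leave each vertex, each arrow $a$ admits at most one arrow $c$ with $ac\notin aJc+\operatorname{soc}$, and the dual conditions hold. Such an algebra is isomorphic to some $B(\Gamma,b)$, with $b=0$ if $\operatorname{char}K\neq2$. Conversely, $B(\Gamma,b)$ is symmetric, except possibly when $\Gamma$ is a single loop and $b$ vanishes nowhere.
* **(Q2)** [Ro, Sch, AZ2]. The symmetric special biserial algebras are the algebras $B(\Gamma)$. This class is closed under derived equivalence. For graphs with at least two edges, the multiset of perimeters is a derived invariant.
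* **(Q3)** [HX1, Corollary 1.3]. If $\Psi$ is an almost ν-stable derived equivalence from $B$ to $B'$, with stable functor $\overline\Psi$, then $\operatorname{End}(B\oplus X)$ and $\operatorname{End}(B'\oplus\overline\Psi X)$ are almost ν-stable derived equivalent.
* **(Q4)** [HX2, Theorem 1.1]. Let $0\to X\to P\to Y\to0$ be exact with $P\in\operatorname{add}N$. If its maps are a left and a right $\operatorname{add}N$-approximation respectively, then $\operatorname{End}(N\oplus X)$ and $\operatorname{End}(N\oplus Y)$ are derived equivalent.
* **(Q5)** [FHK, §4]. A derived equivalence between gendo-symmetric algebras identifies the thick subcategories generated by the projective-injective modules.
* **(Q6)** [CM, Theorem 4.6]. Almost ν-stable derived equivalences preserve the property of being gendo-symmetric.
* **(Q7)** [IY, Theorem 3.7]. For presilting $T\in\operatorname{per}\Lambda$, the quotient functor induces a bijection from the silting subcategories containing $T$ to the silting subcategories of $\operatorname{per}\Lambda/\operatorname{thick}T$.

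## 2. Hooks and legs

The algebra $B=B(\Gamma,b)$ has a basis consisting of the idempotents, the non-trivial proper initial subpaths of the $s_h$, and one $s_h$ for each edge. (The exceptional case in (Q1) will not occur.) The heart $\operatorname{rad}/\operatorname{soc}$ of $e_{[h]}B$ is a direct sum of two uniserial modules, of lengths one less than the lengths of $s_h$ and $s_{\bar h}$.

If $b_h=0$, then $M_h\cong e_{[\sigma h]}B/\alpha_{\varphi h}B$. Hence $\Omega M_h\cong M_{\varphi h}$.

**Lemma 2.1.** If $b_h=b_k=0$, then
$$\dim\operatorname{Hom}(M_h,M_k)=m_{v(h)}\delta_{v(h),v(k)}+\delta_{k,\varphi h},\qquad \dim\underline{\operatorname{Hom}}(M_h,M_k)=\delta_{k,h}+\delta_{k,\varphi h}.$$

*Proof.* The module $M_k$ has as basis the non-trivial initial subpaths of $s_k$. Maps from $M_h$ correspond to elements of $M_ke_{[\sigma h]}$ killed by $\alpha_{\varphi h}$. A basis of this space consists of the subpaths ending in $\alpha_h$, together with $s_k$ if $k=\varphi h$.

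The maps that extend to the injective hull $e_{[h]}B$ correspond to $M_k\alpha_h$. This is spanned by the subpaths of length at least two ending in $\alpha_h$. ∎

For $L\subseteq H$, form $\Gamma^L$ by inserting a new edge between $h$ and $\sigma h$ for each $h\in L$. Its other end is a new vertex of valency and multiplicity one. We call the new edge a *leg* and the new vertex its *tip*. For trees this construction is from [CM].

Suppose $b|_L=0$ and put $\Lambda=B(\Gamma^L,b)$. Let $e$ be the sum of the idempotents of the old edges, and let $f_h$ be the idempotents of the legs. The path bases give
$$e\Lambda e=B(\Gamma,b),\qquad f_h\Lambda e\cong M_h.\tag{2.1}$$

**Remark 2.2.** Suppose a proper subset of the simple modules of some $B(\Delta,b)$ has uniserial projective covers and no non-split extensions among its members. Each corresponding edge then has an end of valency and multiplicity one, and no two of these edges are consecutive at a vertex. So $\Delta=\Gamma^L$ with these edges as its legs, and $b|_L=0$.

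## 3. Proof of Theorem A

**Proposition 3.1.** For admissible $W$ and $\Lambda=B(\Gamma^W,b)$ we have
$$A(\Gamma,W,b)\cong\Lambda\Big/\bigoplus_{w\in W}\operatorname{soc}(f_w\Lambda).$$
In particular this algebra is biserial, and it is special biserial if $b=0$.

*Proof.* By (2.1), left multiplication gives a map $\Lambda\to\operatorname{End}_B(\Lambda e)=A(\Gamma,W,b)$. Since $\Lambda$ is symmetric, $\operatorname{Hom}_B(\Lambda e,B)=e\Lambda$. So the image contains all maps that factor through a projective. By Lemma 2.1 the $f_w$ span the stable endomorphism algebra, so the map is onto.

The kernel is the largest right ideal $N$ with $Ne=0$. It meets $e\Lambda$ trivially, as one sees on the socle. It meets the uniserial module $f_w\Lambda$ exactly in its socle, because the next composition factor belongs to an old edge. ∎

For the converse we first treat symmetric algebras.

**Lemma 3.2.** A symmetric biserial algebra $\Lambda$ is stably biserial.

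*Proof.* Let $J$ be the radical and $t$ a symmetrising form. Each $e_xJ$ is uniserial, or is a sum of two non-simple uniserial modules meeting in the socle. Choose generators of these uniserial modules as arrows. Then
$$J/\operatorname{soc}=\bigoplus_a(a\Lambda+\operatorname{soc})/\operatorname{soc},$$
where $a$ runs over the arrows.

The pairing $(ra,ar')\mapsto t(rar')$ gives $\Lambda a\cong D(a\Lambda)$. So $\Lambda a$ is uniserial, of the same dimension as $a\Lambda$. By counting dimensions, the sum
$$J/\operatorname{soc}=\sum_a(\Lambda a+\operatorname{soc})/\operatorname{soc}\tag{3.1}$$
is direct too.

Let $c\ne c'$ be arrows leaving the target of $a$. As $a\Lambda$ is uniserial, we may assume $ac=ac'r$ for some $r$. Write $c'r=\sum_dq_dd$, summed over the arrows $d$, with $q_c\in J$. Directness of (3.1) gives $ac-aq_cc\in\operatorname{soc}$. The dual condition follows in the same way. ∎

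Now let $A=\operatorname{End}_B(G)$ be biserial and non-symmetric, with $B$ symmetric. Write $G=B\oplus\bigoplus_{w\in W}X_w$, where the $X_w$ are indecomposable and non-projective, and $W\ne\emptyset$ is for now only an index set. Let $e$ and $f_w$ be the corresponding idempotents.

**Lemma 3.3.** The modules $f_wA$ and $Af_w$ are uniserial, and $A/AeA\cong K^W$.

*Proof.* Put $P=f_wA=\operatorname{Hom}_B(G,X_w)$. Every non-zero submodule $N\subseteq P$ has $Ne\ne0$, and $(\operatorname{rad}P)e=X_w$. Hence $\operatorname{rad}P$ is indecomposable.

The injective hull of $X_w$ is a radical map into a projective $B$-module. So $P$ embeds in the radical of a projective $A$-module. That radical is a quotient of a direct sum of uniserial modules. As $P$ is projective, it embeds in this direct sum.

Write $\operatorname{rad}P=U+V$ with $U,V$ uniserial and $\dim U\ge\dim V$. Some component $\psi$ of the embedding is injective on $U$. Its target is uniserial, so $\psi V\subseteq\psi U$. Therefore
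$$\operatorname{rad}P=U\oplus(\ker\psi\cap\operatorname{rad}P),$$
and so $\operatorname{rad}P=U$. The same argument applies to $A^{\rm op}$.

Suppose $a\in f_wAf_{w'}$ is an arrow of the quiver of $A$. Then $aA=\operatorname{rad}(f_wA)$, so $a:X_{w'}\to X_w$ is surjective. Also $Aa=\operatorname{rad}(Af_{w'})$, so every map $X_{w'}\to B$ factors through $a$, and $a$ is injective. This is absurd. Thus the quiver of $A/AeA$ has no arrows. ∎

We next construct a symmetric algebra with quotient $A$. The construction uses the description $DA\cong Ae\otimes_BeA$ from [FK], and is related to the mirror-reflective algebras of [CFX].

**Lemma 3.4.** There is a symmetric biserial algebra $\Lambda$, with the same vertex idempotents as $A$, such that $A=\Lambda/\bigoplus_w\operatorname{soc}(f_w\Lambda)$, each $f_w\Lambda$ is uniserial, and $\Lambda/\Lambda e\Lambda\cong K^W$.

*Proof.* Let $I=Ae\otimes_BeA$, with multiplication map $\mu:I\to A$. Given a symmetrising form $t_B$ of $B$, put $t(y\otimes z)=t_B(zy)$. Then $t(au)=t(ua)$ for $a\in A$ and $u\in I$. This pairing of $A$ with $I$ is perfect, because
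$$DI=\operatorname{Hom}_B(Ae,D(eA))\cong\operatorname{End}_B(Ae)=A.$$

Let $S=\bigoplus_wKf_w$ and $\Lambda=S\oplus I$, with product
$$(s+u)(s'+u')=ss'+(su'+us'+\mu(u)u').$$
Since $\mu(u)u'=u\mu(u')$, this is an associative algebra. Its unit is $\sum f_w+e\otimes e$, and we write $e$ for $e\otimes e$. Clearly $\Lambda e\Lambda=I$.

By Lemma 3.3, the map $s+u\mapsto s+\mu(u)$ is a surjection $\Lambda\to A$. Its kernel $N=\ker\mu$ has dimension $|W|$ and satisfies $NI=IN=0$.

Extend $t$ by zero on $S$. This is a trace on $\Lambda$. If $t(\lambda\Lambda)=0$, pairing with $I$ shows that $\lambda\in N\subseteq I$. Then $t(\lambda A)=0$, so $\lambda=0$. Hence $\Lambda$ is symmetric.

The ideal $N$ has square zero and is a module over $\Lambda/I=S$. By dimension, $N=\bigoplus_w\operatorname{soc}(f_w\Lambda)$. The module $f_w\Lambda$ has simple socle and uniserial quotient $f_wA$, so it is uniserial. Also $e\Lambda=eA$. The same holds on the left, so $\Lambda$ is biserial. ∎

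*Proof of Theorem A.* The algebras $A(\Gamma,W,b)$ are not self-injective, since $M_W$ is not projective. So Proposition 3.1 gives one direction.

For the converse, take $\Lambda$ as in Lemma 3.4. By Lemma 3.2, (Q1) and Remark 2.2, we have $\Lambda\cong B(\Gamma^W,b)$, with $W$ identified with a subset of $H$. Here $b|_W=0$, and $b=0$ if $\operatorname{char}K\ne2$. By (2.1), $B\cong B(\Gamma,b)$ and $X_w\cong M_w$. Lemmas 3.3 and 2.1 give
$$|W|=\dim\underline{\operatorname{End}}(M_W)=|W|+|W\cap\varphi W|.$$
So $W$ is admissible and $A\cong A(\Gamma,W,b)$.

Finally, suppose $A$ is special biserial. By (Q2) it suffices to show that $\Lambda$ is special biserial, since the last paragraph then applies with $b=0$.

Each arrow of a special biserial presentation of $A$ lies in $eA$ or $Ae$, so it lifts to $\Lambda$. These lifts present $\Lambda$, because $N\subseteq\operatorname{rad}^2\Lambda$. Suppose a product $ac$ of arrows vanishes in $A$ but not in $\Lambda$. Then $a$ is the unique arrow leaving the vertex of some $f_w$, and $c$ is the unique arrow entering it. Thus $[w]=[\sigma w]$ in $\Gamma$. As $\varphi w\ne w$, we get $\sigma w=w$.

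The third composition factor of $f_w\Lambda$ is then isomorphic to its top, so $ac$ generates $\operatorname{rad}^2(f_w\Lambda)$. Since $ac\in N$, the module $f_w\Lambda$ has length three. Hence $c$ is the only arrow that can follow $a$ with non-zero product, and dually. So $\Lambda$ is special biserial. ∎

## 4. Graded slides

As in [OZ], we pass through graded objects. We move one end of one edge at a time, and so need no $A_\infty$-structures.

A *marked graph* is a Brauer graph $\Gamma^L$ with exactly one leg in each face, together with an integer weight $\omega$ on its half-edges satisfying
$$\omega(h)+\omega(\bar h)=2.$$
The legs are numbered $0,\dots,f-1$. Leg $i$ has half-edges $\ell_i,\bar\ell_i$, with $\bar\ell_i$ at the tip. We allow the following moves and their inverses. Vertices keep their multiplicities.

* **(V)** Choose a vertex $v$ that is not a tip, and an integer $c$. For every $h\in v$, add $c$ to $\omega(h)$ and subtract $c$ from $\omega(\bar h)$.
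* **(S)** Suppose $k=\sigma h$, $[k]\ne[h]$, and $[h]$ is not a leg. *Slide $k$ along $h$*: remove $k$ from its position and insert it immediately before $\bar h$. Subtract $\omega(h)$ from $\omega(k)$ and add it to $\omega(\bar k)$.

In the cycles of $\varphi$, a slide removes $h$ from its place before $\bar k$ and reinserts it after $k$. So each face still contains exactly one leg, and the sum of $\omega$ over each face is unchanged.

Choose an integer function $g$ with $\omega(h)=1+g(\bar h)-g(h)$. A *model* of the marked graph is a graded algebra $R$ with arrows $\alpha_h$ of degree $g(h)-g(\sigma h)$ and relations
$$\alpha_h\alpha_{\varphi h}=0,\qquad s_h=\lambda_hs_{\bar h},$$
for arbitrary scalars with $\lambda_h\lambda_{\bar h}=1$. It has the path basis of Section 2. Regard $R$ as a dg algebra with zero differential, and put
$$P_x=e_xR,\qquad \mathcal P_R=\operatorname{thick}(P_x: x\text{ not a leg}),\qquad X_i=P_{[\ell_i]}[g(\bar\ell_i)].$$
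Two choices of $g$ differ by a constant on each edge. Passing from one to the other amounts to shifting the $P_x$, and does not change $\operatorname{per}R$, $\mathcal P_R$ or the $X_i$.

**Proposition 4.1.** Suppose two marked graphs are related by a move. For each model $R$ of the first there are a model $R'$ of the second and a triangle equivalence $\operatorname{per}R'\to\operatorname{per}R$. It identifies $\mathcal P_{R'}$ with $\mathcal P_R$, and identifies $X_i'$ with $X_i$ in the Verdier quotients.

*Proof.* Move (V) changes $g$ by a constant on $v$, which alters neither $R$ nor the $X_i$.

The algebra $R^{\rm op}$ is a model of the mirror graph, with data $(\sigma^{-1},-g)$. An inverse slide is a slide of the mirror graph. By the duality $\operatorname{Hom}_R(-,R)$, it therefore suffices to treat (S).

*Set-up.* Insert an auxiliary leaf between every pair of consecutive half-edges other than $(h,k)$, and extend the model. The original model is an idempotent truncation of the extended one. Everything below commutes with this truncation, so we may work with the extended graph.

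Normalise $g(h)=g(k)=0$ and put
$$\alpha=\alpha_h,\quad \delta=\alpha_k,\quad\beta=\alpha_{\bar h},\quad\gamma=\alpha_{\bar k},\quad \delta'=\alpha_{\sigma^{-1}h},\quad\beta'=\alpha_{\sigma^{-1}\bar h},\quad\gamma'=\alpha_{\sigma^{-1}\bar k}.$$
Because of the auxiliary leaves, these seven arrows are distinct. The paths $\delta'\alpha\delta$, $\beta'\beta$, $\gamma'\gamma$ follow the cyclic orders, while
$$\alpha\gamma=\beta'\alpha=\delta'\beta=\gamma'\delta=0.$$

Let $Y$ be the cone of $\alpha:P_{[k]}\to P_{[h]}$. Denote its graded inclusions and projections by
$$i:P_{[h]}\to Y,\quad \rho:Y\to P_{[h]},\quad j:P_{[k]}\to Y,\quad\pi:Y\to P_{[k]}.$$
They have degrees $0,0,-1,1$. The object $T=Y\oplus\bigoplus_{x\ne[k]}P_x$ generates $\operatorname{per}R$. Let $\mathcal E$ be its dg endomorphism algebra.

On the new graph put $g'(k)=g(\bar h)$, $g'(\bar k)=g(\bar k)-1$, and $g'=g$ elsewhere. This gives the weights prescribed in (S). Represent the new arrows by the following cocycles, which have the required degrees:
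$$\alpha'_h=\alpha\delta,\quad \alpha'_{\sigma^{-1}\bar h}=\beta'\rho,\quad\alpha'_k=i,\quad\alpha'_{\sigma^{-1}\bar k}=\gamma'\pi,\quad\alpha'_{\bar k}=j\gamma.$$
The other arrows are unchanged. The new zero relations hold in $H^*\mathcal E$: we have $\pi i=0$ and $\rho j=0$, the map $i\alpha$ is a coboundary, and the remaining ones are inherited from $R$.

*Cohomology.* Let $R_0$ be the span of $\alpha$ and the idempotents. Write $s_h=\alpha q$ and $s_k=q\alpha$. As an $R_0$-bimodule, $R$ is the direct sum of

* $R_0$;
* $\langle q,\alpha q,q\alpha\rangle$;
* the spaces $\langle c,\alpha c,c\alpha,\alpha c\alpha\rangle$, where $c$ runs over the remaining basis paths that neither begin nor end with $\alpha$.

In the last case, $\alpha c\ne0$ exactly when $c$ begins with $\delta$, and $c\alpha\ne0$ exactly when $c$ ends with $\delta'$. If both hold, then $\alpha c\alpha\neq0$, since $c\ne q$. So this summand is the tensor product of a left and a right $R_0$-module.

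The differential of $\mathcal E$ involves only multiplication by $\alpha$, so $\mathcal E$ splits accordingly as a complex. The three types of summand contribute the following bases of cohomology.

* The first gives the idempotents and $i$.
* The second gives $s_h$, $s_h\rho$ and $is_h\rho$. The last class equals $\pm js_k\pi$, by the coboundary of $jq\rho$.
* The summand of $c$ gives the elements obtained from $c$ by independent substitutions at its two ends. An initial $\delta$ becomes $\alpha\delta$, an initial $\beta$ becomes $\beta$ or $i\beta$, and an initial $\gamma$ becomes $j\gamma$. A terminal $\beta'$ becomes $\beta'$ or $\beta'\rho$, and a terminal $\gamma'$ becomes $\gamma'\pi$. Other ends are unchanged.

Since $\rho i=1$ and $\pi j=1$, these classes are, up to non-zero scalars, exactly the basis paths of the new graph. The two new maximal cycles at $Y$ are non-zero multiples of $is_h\rho$. At the other edges the maximal cycles are unchanged. Thus $R'=H^*\mathcal E$ is a model of the new graph.

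*Formality.* We use the standard argument that purity implies formality. Give $R$ a second grading, which agrees with the first on all arrows except that $\gamma$ has second degree $|\gamma|-1$ and $\gamma'$ has second degree $|\gamma'|+1$. The relations are homogeneous.

Give $i,j,\rho,\pi$ second degree zero. Then $\mathcal E=\bigoplus_n\mathcal E_{(n)}$ as a complex, compatibly with products. The two degrees agree on every new arrow, so $\mathcal E_{(n)}$ has cohomology only in degree $n$. Hence
$$\mathcal E\longleftarrow\bigoplus_n\tau_{\le n}\mathcal E_{(n)}\longrightarrow R'$$
are quasi-isomorphisms of dg algebras preserving the idempotents.

We obtain an equivalence $\operatorname{per}R'\to\operatorname{per}R$ that sends $P'_{[k]}$ to $Y$ and every other $P'_x$ to $P_x$. It identifies $\mathcal P_{R'}$ with $\mathcal P_R$, because $P_{[h]}\in\mathcal P_R$. If $[k]$ is a leg, then $\bar k$ is at its tip, and $Y[g'(\bar k)]\cong P_{[k]}[g(\bar k)]$ modulo $\mathcal P_R$. ∎

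## 5. A normal form and the proof of Theorem D

Let $\theta$ be a matching. Choose $L\subseteq H$ with one element in each face, and number the legs of $\Gamma^L$ and $\Gamma'^{\theta L}$ compatibly.

**Proposition 5.1.** The marked graphs $\Gamma^L$ and $\Gamma'^{\theta L}$, with all weights equal to $1$, are connected by moves.

*Proof.* Number the vertices of $\Gamma$ and of $\Gamma'$ as $v_0,\dots,v_s$, with corresponding multiplicities equal.

Let $p_i$ be the sum of $\omega$ over the non-leg half-edges in the face of leg $i$. This is invariant under moves. Initially it is a perimeter of $\Gamma$, so $p_i\ge1$.

Modulo 2, $\omega$ is a function on edges, so walks have a parity. A slide replaces an edge by its concatenation with another edge and adds their parities. Hence the property that all closed walks are even is invariant under moves. When it holds, the parity of a walk between two given tips is also invariant.

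By the definition of a matching, the two graphs have the same invariants. We reduce each graph to a form that depends only on these invariants, on $s$ and on the number of edges.

*Step 1: the underlying graph.* This follows the classical classification of surfaces. Write cyclic orders as words. Repeated slides move a string $Z$ following $h$, and not containing $h$ or $\bar h$, by the rule
$$hZ\cdots\bar h\ \longrightarrow\ h\cdots Z\bar h .$$
This subtracts $\omega(h)$ from $\omega(k)$ if $k\in Z$ and $\bar k\notin Z$. Edges with both ends in $Z$ keep their weights.

If a neighbour $v\ne v_0$ of $v_0$ has valency greater than one, slide its other half-edges to $v_0$ along a connecting edge. Repeating this, we make all vertices other than $v_0$ into leaves.

In the word at $v_0$, the following consecutive strings are called *blocks*:

* a *leaf* $y$, that is, a half-edge leading to one of $v_1,\dots,v_s$;
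* a *monogon* $Y_i=a_i\ell_i\bar a_i$ with $i\ne0$, for which $\omega(a_i)=p_i$;
* a *handle* $ac\bar a\bar c$.

A string following a block can pass over it. For a leaf, slide it along $y,\bar y$. For a monogon, slide it along $\bar a_i$. For a handle, slide it along $\bar c,a,c,\bar a$. The total weights subtracted are
$$2,\qquad 2-p_i,\qquad 4\tag{5.1}$$
respectively. So blocks can be moved anywhere, and can be ignored while we simplify the remaining word. That word still has one leg in each face.

If the remaining word has two interlaced loops, then slides along $a$, $c$, $\bar a$ give
$$aZ_1cZ_2\bar aZ_3\bar c\to acZ_2Z_1\bar aZ_3\bar c\to ac\bar aZ_3Z_2Z_1\bar c\to Z_3Z_2Z_1\,ac\bar a\bar c,$$
which splits off a handle. If it has loops but no two are interlaced, then at least two faces are bounded by a single side of a loop. One of these does not contain $\ell_0$, and it gives a monogon.

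We end with the word consisting of $\ell_0$, the monogons in order, the leaves in order, and the handles. The number of handles is determined by the number of edges. Using (V), we normalise $\omega(\ell_0)$ and the weights of the leaves. The remaining parameters are the handle weights and the integers
$$t_i=\omega(\ell_i)-\omega(\ell_0).$$

By (5.1), reordering blocks changes the $t_i$ by constants and preserves the handle weights. So we may make two blocks adjacent, operate on them, and then undo the reordering.

*Step 2: one handle.* Write the cyclic word as $ac\bar a\bar cZ$. Slides move $Z$ to any of the four corners of the handle, and their effect on weights is cancelled by (V) at $v_0$.

With $Z$ out of the way, we may slide any of the four half-edges of the handle along its predecessor, which leaves the word unchanged. So we can change $\omega(c)$ by $\pm\omega(a)$ or by $\pm(2-\omega(a))$, and hence by $\pm2$. The same holds with $a$ and $c$ interchanged.

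Call the handle *even* if $\omega(a)$ and $\omega(c)$ are both even, and *odd* otherwise. These operations connect any two even weightings, and any two odd weightings, without changing other parameters.

*Step 3: a handle and its neighbour.* Let $Y=dk\bar d$ immediately precede a handle. Slide $a$ along $\bar d$, apply to $Y$ the inverse of a slide along $\bar c$, and let $Y$ pass over the handle:
$$Yac\bar a\bar c\to aYc\bar a\bar c\to ac\bar a\bar cY\to Yac\bar a\bar c.$$
The word is restored, and only two edges change weight:
$$\omega(a)\mapsto\omega(a)-\omega(\bar d),\qquad\omega(k)\mapsto\omega(k)-2-\omega(c).\tag{5.2}$$

*Step 4: changing the $t_i$.* We have three further operations.

* (a) Sliding $\ell_i$ along $a_i$ changes $t_i$ by $-p_i$.
* (b) If $s\ge1$, let $Y_i$ pass over a leaf, and then let the leaf pass over $Y_i$. This changes $t_i$ by $-2$.
* (c) Let $Y_i$ pass over $Y_j$, and then let $Y_j$ pass over $Y_i$. This changes $t_i$ by $p_j-2$ and $t_j$ by $p_i-2$.

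*Step 5: conclusion.* There are three cases.

Suppose $\Gamma$ is bipartite. Then $s\ge1$ and all handles are even. Step 2 normalises the handles. By (b) we reduce each $t_i$ modulo 2, and this residue is one of the invariants.

Suppose $\Gamma$ is not bipartite and there is a handle. Some loop has odd weight. If all handles are even, then some $p_j$ with $j\ne0$ is odd, and (5.2) with $Y=Y_j$ makes a handle odd. By Step 2 we can give an odd handle the weight $\omega(c)=-1$. Then (5.2) changes $\omega(k)$ by $-1$ and preserves $\omega(c)$. Taking for $Y$ the last three letters of another handle, we make all handles odd. Taking $Y=Y_i$, we make all $t_i$ zero. Step 2 then normalises the handles.

Suppose finally that $\Gamma$ is not bipartite and there is no handle. If $s\ge1$, choose $j\neq0$ with $p_j$ odd. If $s=0$, then $\sum_{i=0}^{f-1}p_i=2(f-1)$, so at least two of the $p_i$ equal $1$, and we choose $j\ne0$ with $p_j=1$. In either case (c), together with (b) when it is available, makes $t_i=0$ for all $i\ne j$. Then (a), together with (b) when it is available, makes $t_j=0$. ∎

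The next lemma turns information about legs into information about modules.

**Lemma 5.2.** Let $e\in\Lambda$ and $e'\in\Lambda'$ be idempotents such that $B=e\Lambda e$ and $B'=e'\Lambda'e'$ are symmetric. Let $\Phi:\operatorname{per}\Lambda\to\operatorname{per}\Lambda'$ be a triangle equivalence identifying $\mathcal P=\operatorname{thick}(e\Lambda)$ with $\mathcal P'=\operatorname{thick}(e'\Lambda')$. Then $T=\Phi^{-1}(e'\Lambda')e$ is a tilting complex over $B$ with endomorphism algebra $B'$.

Let $\Psi$ be an associated standard derived equivalence. If $P,P'$ are projective modules with $\Phi P\cong P'$ modulo $\mathcal P'$, then $\overline\Psi(Pe)\cong P'e'$.

*Proof.* The functor $(-)e:\operatorname{per}\Lambda\to D^b(\operatorname{mod}B)$ is bijective on morphisms whose source lies in $\mathcal P$, as one checks on shifts of $e\Lambda$. It restricts to an equivalence $\mathcal P\to\operatorname{per}B$. This gives the first claim.

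Put $Z=\Phi^{-1}P'$. As $B'$-modules,
$$H^n\Psi(Ze)=\operatorname{Hom}(T,Ze[n])=\operatorname{Hom}(e'\Lambda',P'[n]).$$
Hence $\Psi(Ze)\cong P'e'$. Moreover $Ze\cong Pe$ modulo $\operatorname{per}B$. ∎

*Proof of Theorem D.* Start with the model $B(\Gamma^L)$ and $g=0$. Propositions 5.1 and 4.1 lead to a model $R'$ of $\Gamma'^{\theta L}$, for which we may again take $g=0$. So $R'$ is an ordinary algebra derived equivalent to $B(\Gamma^L)$, and is therefore symmetric.

For a symmetrising form $t$ of $R'$, the number $t(s_h)$ is non-zero and depends only on $v(h)$. Rescaling one arrow at each vertex of the graph makes all these numbers $1$. Hence $R'\cong B(\Gamma'^{\theta L})$.

The objects $X_i$ and $X_i'$ are now the projectives of the legs. Lemma 5.2 and (2.1) give $\overline\Psi M_h\cong M_{\theta h}$ for $h\in L$. Applying powers of $\Omega$ gives this for all $h$. ∎

## 6. Invariants

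Let $A=\operatorname{End}_B(G)$ be gendo-symmetric. Identify $\operatorname{per}A$ with $K^b(\operatorname{add}G)$. The projective-injective modules generate $\mathcal P=K^b(\operatorname{proj}B)$. Put $\mathcal Q=\operatorname{per}A/\mathcal P$. The following computation is standard.

**Lemma 6.1.** For $X,Z\in\operatorname{add}G$, the space $\operatorname{Hom}_{\mathcal Q}(X,Z[n])$ is zero for $n>0$ and equals $\underline{\operatorname{Hom}}_B(X,\Omega^{-n}Z)$ for $n\le0$.

*Proof.* Let $Z_\infty$ be the augmented projective resolution of $Z$, with $Z$ in degree zero. Let $Z_N$ be its brutal truncation to degrees $\ge-N$. The map $Z\to Z_N$ has its cone in $\mathcal P$. For fixed $U\in\mathcal P$ we have $\operatorname{Hom}(U,Z_N)=0$ for large $N$. So these maps are cofinal among the maps from $Z$ with cone in $\mathcal P$. Therefore
$$\operatorname{Hom}_{\mathcal Q}(X,Z[n])=\varinjlim_N\operatorname{Hom}(X,Z_N[n])=H^n\operatorname{Hom}_B(X,Z_\infty),$$
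which is the stated space. ∎

Now let $A=A(\Gamma,W,b)$ and $P_w=\operatorname{Hom}_B(G,M_w)$. For $w\in W$, let $d_w\ge2$ be the least positive integer such that $w^+:=\varphi^{d_w}w$ lies in $W$.

**Proposition 6.2.** The algebra $A$ is Iwanaga–Gorenstein, with Gorenstein dimension $\max d_w$ and dominant dimension $\min d_w$. The functor $\nu$ induces an autoequivalence of $\mathcal Q$, and in $\mathcal Q$
$$\nu P_w\cong P_{w^+}[d_w].\tag{6.1}$$

*Proof.* Let $U_\bullet$ be the minimal projective resolution of $M_w$, and put $d=d_w$. Consider
$$0\to P_{w^+}\to\operatorname{Hom}(G,U_{d-1})\to\cdots\to\operatorname{Hom}(G,U_0)\to D\operatorname{Hom}(M_w,G)\to0.$$
It is exact at the last two terms because $\operatorname{Hom}(G,U_j)\cong D\operatorname{Hom}(U_j,G)$. Its other possible homology groups are $\underline{\operatorname{Hom}}(G,M_{\varphi^jw})$ for $2\le j<d$. These vanish by Lemma 2.1.

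So this is the minimal projective resolution of $\nu P_w$. The opposite algebra is covered by Theorem A as well, and the statements about dimensions follow. Hence $\nu$ is a Serre functor on $\operatorname{per}A$. It preserves $\mathcal P$, and the resolution gives (6.1). ∎

**Proposition 6.3.** If $\Phi$ is a derived equivalence from $A=A(\Gamma,W)$ to $A'=A(\Gamma',W')$, then conditions (1)–(3) of Theorem B hold.

In the bipartite case there are colourings with the following property: whenever $\Phi P_w\cong P_{w'}$ in $\mathcal Q'$, the vertices $v(w)$ and $v(w')$ have the same colour.

*Proof.* By (Q5), $\Phi$ identifies $\mathcal P$ with $\mathcal P'$, and hence $\mathcal Q$ with $\mathcal Q'$. It commutes with the Serre functors.

*Multiplicities and colours.* Let $V$ be the vertex set of $\Gamma$. Give $\mathbb Z^V$ the diagonal form with entries $m_v$. Define a map $K_0(\operatorname{per}A)\to\mathbb Z^V$ by sending the projective of an edge $[h]$ to $v(h)+v(\bar h)$, and $P_w$ to $v(w)$. It is onto, because $\Gamma$ is connected and $W\ne\emptyset$.

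By the path basis and Lemma 2.1, the Euler form is the pull-back of the diagonal form. So $\mathbb Z^V$ is the quotient of $K_0(\operatorname{per}A)$ by the radical of the Euler form. The successive minima of the diagonal form are the $m_v$. This proves (1).

The quotient of $\mathbb Z^V$ by the image of $K_0(\mathcal P)$ is $\mathbb Z$ if $\Gamma$ is bipartite, and $\mathbb Z/2$ otherwise. This proves (2). In the bipartite case the class of $P_w$ in this quotient is $\pm1$ according to the colour of $v(w)$. This proves the assertion about colourings.

*Faces meeting $W$.* This argument is modelled on the invariant of Avella-Alaminos and Geiß [AG]. For a face $F$ meeting $W$, let $\mathcal Q_F$ be the triangulated subcategory of $\mathcal Q$ generated by the $P_w$ with $w\in F\cap W$.

By Lemmas 2.1 and 6.1, $\operatorname{End}_{\mathcal Q}(P_w)=K$. Moreover $P_w$ has a non-zero map to some shift of $P_u$ exactly when $w$ and $u$ lie in the same face. So $\mathcal Q=\prod_F\mathcal Q_F$, and the $\mathcal Q_F$ are its indecomposable triangulated factors. Therefore $\Phi$ matches each $\mathcal Q_F$ with some $\mathcal Q'_{F'}$.

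Since $K_0(\mathcal Q)=\mathbb Z^W$, the rank of $K_0(\mathcal Q_F)$ is $r=|F\cap W|$. Hence $|F'\cap W'|=r$.

By (6.1), $\nu^rP_w\cong P_w[\,|F|\,]$ for $w\in F\cap W$, and similarly for $F'$. Choose $u\in F'\cap W'$ such that
$$\{n:\operatorname{Hom}_{\mathcal Q'}(P_u,\Phi P_w[n])\ne0\}$$
is non-empty. This set is bounded above by Lemma 6.1. Applying $\nu^{\pm r}$ shows that it is invariant under translation by $\pm(|F|-|F'|)$. Hence $|F|=|F'|$.

*The other faces.* As $\mathcal P\simeq\mathcal P'$, the algebras $B(\Gamma)$ and $B(\Gamma')$ are derived equivalent. In particular the graphs have the same number of edges. If this number is at least two, their multisets of perimeters agree by (Q2), and (3) follows. If it is one, neither graph is a loop, since a loop has no admissible set. Each graph then has a single face, which we have already treated. ∎

## 7. Proofs of Theorems C and B

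*Proof of Theorem C.*

**Sufficiency.** Let $\theta$ be a matching with $\theta W=W'$, and take $\Psi$ from Theorem D. Replace $\Psi$ by $\Psi[-N]$, where $N$ is a large common multiple of the perimeters. This does not change its action on hooks. Its tilting complex now lies in non-positive degrees, and the algebras are symmetric, so $\Psi$ is almost ν-stable. Apply (Q3) with $X=M_W$.

**Necessity.** Let $\Phi$ be an almost ν-stable derived equivalence between two gendo-symmetric algebras. By definition and (Q5), $\Phi$ and $\Phi^{-1}$ send projective modules to projective modules in the quotients $\mathcal Q$ and $\mathcal Q'$. By Lemma 6.1, the indecomposable non-injective projectives have local endomorphism rings there, and all their shifts are pairwise non-isomorphic. Therefore:

> (∗) The equivalence $\mathcal Q\to\mathcal Q'$ induces a bijection between the indecomposable non-injective projectives.

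For $A(\Gamma,W)$ and $A(\Gamma',W')$, this is a bijection $\theta:W\to W'$. By (6.1), $\theta(w^+)=(\theta w)^+$ and $d_{\theta w}=d_w$. So $\theta$ extends $\varphi$-equivariantly to the faces meeting $W$. By Proposition 6.3 it extends to the other faces too.

In the bipartite case, $\theta$ preserves colours on $W$ by Proposition 6.3. Colours alternate along each face, so the extension can be chosen to preserve colours. It is then a matching.

**Closure.** Let $A'$ be almost ν-stable derived equivalent to $A(\Gamma,W)$. By (Q6), $A'=\operatorname{End}_{B'}(B'\oplus M')$ with $B'$ symmetric and $M'$ without projective summands. By (∗) and Lemma 5.2 there is a tilting complex $T$ over $B=B(\Gamma)$, with endomorphism algebra $B'$, whose derived equivalence $\Psi$ satisfies $\overline\Psi M_W\cong M'$.

Put $\Lambda=B(\Gamma^W)$, and regard $T$ as an object of $\operatorname{thick}(e\Lambda)\simeq\operatorname{per}B$. Apply (Q7) first to $e\Lambda$ and then to $T$. This gives a basic silting object $T\oplus Z$ with $Z\cong(1-e)\Lambda$ modulo $\operatorname{thick}(e\Lambda)$. It is tilting, because $\Lambda$ is symmetric. By (Q2), $\Lambda'=\operatorname{End}(T\oplus Z)$ is a Brauer graph algebra. Let $e'$ be the idempotent of $T$, so that $e'\Lambda'e'=B'$.

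Let $S_w$ be the top of $f_w\Lambda$. The functor $\operatorname{Hom}^*(-,S_w)$ vanishes on $\operatorname{thick}(e\Lambda)$. So $\operatorname{Hom}^*(T\oplus Z,S_w)$ is $K$, in degree zero. Thus the $S_w$ correspond to the simple $\Lambda'$-modules $S'_w$ killed by $e'$, and there are no non-split extensions among these.

The heart of the projective cover of a simple module $S$ is the middle term of the Auslander–Reiten triangle starting at $\Omega S$. It is indecomposable for $S_w$, and hence for $S'_w$. So the projective cover of $S'_w$ is uniserial.

By Remark 2.2, $\Lambda'=B(\Gamma'^{W'})$ and $B'=B(\Gamma')$. Lemma 5.2, applied to $\Lambda$ and $\Lambda'$ with the same $T$ and $\Psi$, gives
$$M'\cong\overline\Psi M_W\cong M_{W'}.$$
The stable endomorphism algebra of this module has dimension $|W'|$. So $W'$ is admissible by Lemma 2.1, and $A'\cong A(\Gamma',W')$. ∎

*Proof of Theorem B.* Necessity is Proposition 6.3.

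Conversely, assume (1)–(3). Pair the faces as in (3), and choose $\varphi$-equivariant bijections between paired faces, preserving colours in the bipartite case. This gives a matching $\theta$. By Theorem C, $A(\Gamma,W)$ is derived equivalent to $A(\Gamma',\theta W)$. It remains to show that, for fixed $\Gamma$, the derived equivalence class depends only on the numbers $|F\cap W|$.

Let $U\subseteq W$ be such that $W_1=(W\setminus U)\cup\varphi U$ is admissible. Put $N=B\oplus M_{W\setminus U}$, and take the projective cover sequence
$$0\to M_{\varphi U}\to P\to M_U\to0.$$
By Lemma 2.1, $\underline{\operatorname{Hom}}(N,M_U)=0=\underline{\operatorname{Hom}}(M_{\varphi U},N)$. So the two maps are $\operatorname{add}N$-approximations. By (Q4), $A(\Gamma,W)$ and $A(\Gamma,W_1)$ are derived equivalent.

Identify a face $F$ meeting $W$ with $\mathbb Z/|F|$, so that $\varphi$ is addition of $1$. Using $U=F\cap W$ repeatedly, arrange that $0\in W$. Then advance the other elements one at a time, until
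$$F\cap W=\{0,-2,\dots,-2(r-1)\},\qquad r=|F\cap W|.$$
All intermediate sets are admissible. Doing this in each face gives a set that depends only on the numbers $|F\cap W|$. ∎
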